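\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Be}{\mathsf{B}}
\newcommand{\pf}{\noindent{\bf Proof:}\ \ }
\newcommand{\epf}{\ $\diamond$\medskip}
\begin{document}
\title[Convergence for a degenerate parabolic equation]
{On Convergence to Equilibrium for a Degenerate Parabolic Equation:
Integer Exponents and the Fourth Eigenvalue}
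\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider
$\partial_t\phi-\mathrm{div}(\sigma(x)\nabla\phi)-\lambda\phi+|\phi|^{2\gamma}\phi=0$
in a bounded or unbounded domain, with a possibly degenerate
coefficient $\sigma$. Without any hypothesis on the set of equilibria
or on the sign of the data, we show that every solution converges if
$\gamma$ is an integer, or if $\lambda$ lies below the fourth
eigenvalue of the diffusion operator. In dimension $N\geq3$ both
conditions are sharp. For every noninteger $\gamma>0$ we construct, in
a ball, a solution whose limit set is a circle of equilibria, with
$\sigma$ arbitrarily close to $1$ in $C^\infty$ and $\lambda$
arbitrarily close to the fourth eigenvalue.
\end{abstract}
\maketitle

\section{Introduction}

Reaction and diffusion in a heterogeneous medium lead to equations
whose diffusion coefficient depends on position. It may vanish at
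insulating points, and it may be unbounded. A basic model, posed in a
domain $\Omega\subseteq\R^N$, $N\ge2$, with $\gamma>0$ and
$\lambda\in\R$, is
\begin{equation}\label{P}
\begin{gathered}
\partial_t\phi-\mathrm{div}(\sigma(x)\nabla\phi)-\lambda\phi
+|\phi|^{2\gamma}\phi=0,\quad x\in\Omega,\ t>0,\\
\phi(\cdot,0)=\phi_0,\qquad \phi|_{\partial\Omega}=0.
\end{gathered}
\end{equation}
We call the nonnegative function $\sigma$ \emph{admissible} if it
satisfies the appropriate condition of Caldiroli and Musina \cite{CM}:
\smallskip

\noindent$(\mathcal H_\alpha)$\ \ ($\Omega$ bounded)
$\sigma\in L^1_{\rm loc}(\Omega)$, and there is $\alpha\in(0,2)$ with
$\liminf_{x\to z}|x-z|^{-\alpha}\sigma(x)>0$ at all
$z\in\overline\Omega$.
\smallskip

\noindent$(\mathcal H^\infty_\beta)$\ \ ($\Omega$ unbounded) In
addition, $\liminf_{|x|\to\infty}|x|^{-\beta}\sigma(x)>0$ for some
$\beta>2$.
\smallskip

\noindent The energy space $\D=D^{1,2}_0(\Omega,\sigma)$ is the
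completion of $C_0^\infty(\Omega)$ in the norm
$(\int_\Omega\sigma|\nabla\phi|^2)^{1/2}$. The operator
$-\mathrm{div}(\sigma\nabla\,\cdot)$ has eigenvalues
$0<\lambda_1<\lambda_2\le\lambda_3\le\cdots$, repeated according to
multiplicity.

Karachalios and Zographopoulos \cite[Theorem 1.1]{KZ} proved that for
\[
0<\gamma\le\gamma^*:=\frac{2-\alpha}{2(N-2+\alpha)}
\]
problem (\ref{P}) has a global attractor in $\D$, and that every
solution converges \emph{provided that the set $\mathcal E$ of
equilibria is totally disconnected}. They also obtained convergence for
nonnegative data in bounded domains. For the existence of the
attractor, the growth restriction was later removed \cite{ABT}; see
\cite{AT,LMZ,ML} for other weights and operators. The hypothesis on
$\mathcal E$ is a more serious limitation. It already fails for
$\sigma\equiv1$ in a ball, as soon as $\lambda>\lambda_2$.

Our purpose is to decide when this hypothesis can be dropped. The
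positive answer is proved in Section 3.

\begin{theorem}\label{main1}
Let $\Omega\subseteq\R^N$, $N\ge2$, be any domain, let $\sigma$ be
admissible, and let $\gamma>0$, $\lambda\in\R$. Put
$X=\D\cap L^\infty(\Omega)$.

(i) Problem (\ref{P}) defines a semiflow in $L^2(\Omega)$. It has a
global attractor, which is compact in $X$ and attracts the bounded sets
of $L^2(\Omega)$ in the norm of $X$.

(ii) If $\gamma$ is an integer, or if $\lambda<\lambda_4$, every
solution converges in $X$ to a single equilibrium as $t\to\infty$.
\end{theorem}

The principal result of the paper, proved in Sections 4 and 5, is that
the two conditions in (ii) are sharp. Let $B$ be the unit ball of
$\R^N$, and let
$\Lambda_1<\Lambda_2=\dots=\Lambda_{N+1}<\Lambda_{N+2}\le\cdots$ be the
Dirichlet eigenvalues of $-\Delta$ in $B$.

\begin{theorem}\label{main2}
Let $\Omega=B$, $N\ge3$. Assume that $\gamma>0$ is not an integer and
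that $\Lambda_4<\lambda\le\Lambda_{N+2}$. Then every neighborhood of
the constant $1$ in $C^\infty(\overline B)$ contains a positive
function $\sigma$ for which (\ref{P}) has a bounded solution that does
not converge. Its $\omega$-limit set is an embedded circle of
equilibria.
\end{theorem}

Since $\lambda_4\to\Lambda_4$ when $\sigma\to1$ uniformly, the two
theorems give the following.

\begin{corollary}\label{cor}
Let $N\ge3$ and $\gamma>0$. All solutions of (\ref{P}) converge, for
every $\Omega$, every admissible $\sigma$ and every $\lambda$, if and
only if $\gamma$ is an integer. If $\gamma$ is not an integer, the
condition $\lambda<\lambda_4$ in Theorem \ref{main1} cannot be replaced
by $\lambda<(1+\varepsilon)\lambda_4$ for any $\varepsilon>0$.
\end{corollary}

Note that $\gamma^*<1$ for $N\ge3$. In these dimensions, therefore, the
convergence statement of \cite[Theorem 1.1]{KZ} becomes false, for each
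exponent allowed there, if the hypothesis on $\mathcal E$ is simply
omitted.

We describe the construction. For $\sigma\equiv1$, the rotations of a
sign-changing equilibrium form a sphere $S^{N-1}$. For $\sigma$ near
$1$, a Lyapunov--Schmidt reduction gives functions $u_a$, indexed by
local coordinates $a$ on this sphere, and a reduced energy $W(a)$. A
variation $h'$ of $\sigma$ changes $W(a)$ by
$\frac12\int h'|\nabla u_a|^2$. The density $|\nabla u_a|^2$ is
singular along the nodal set of $u_a$. Hence this operator behaves like
a Radon transform over the nodal sets, and \emph{its principal symbol
contains the factor $\sin\pi\gamma$}. For noninteger $\gamma$ we invert
it, and a Nash--Moser iteration shows that a small multiple of any
smooth function occurs locally as a reduced energy (Theorem
\ref{real}). We then prescribe a function with spiral valleys.

The combination of a Radon transform with the Nash--Moser method comes
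from Guillemin's work on Zoll surfaces \cite{Gu} and its extension to
minimal hypersurfaces by Ambrozio, Marques and Neves \cite{AMN}. Our
iteration follows Saint Raymond \cite{SR}. Tangential regularity is
obtained by the parameter trick of Angenent \cite{An}, and the spiral
is a variant of the example of Palis and de Melo \cite{PM}.

We close with the earlier results on convergence for
$u_t=\Delta u+g(x,u)$ in bounded domains; see \cite{Po} for a survey.
Bounded solutions converge if $g$ is analytic in $u$ (Simon \cite{Si};
see also \cite{Je,Ch}), or if the linearizations have kernels of
dimension at most one (Hale and Raugel \cite{HR}). Theorem
\ref{main1}(ii) adapts these two mechanisms to the degenerate setting
and adds an eigenvalue count. For nonnegative solutions, certain
nonlinearities that are analytic only for $u>0$ are allowed \cite{FS}.
The results closest to Theorem \ref{main2} are the nonconvergent
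solutions of Pol\'a\v cik and Rybakowski \cite{PR} and of Pol\'a\v cik
and Simondon \cite{PS}. From them we take the plan of placing a spiral
on a center manifold. In those works the nonlinearity $g(x,u)$ is
constructed for the purpose. Here it is the prescribed function
$\lambda u-|u|^{2\gamma}u$, which is independent of $x$ and analytic
except at $u=0$, and only $\sigma(x)$ is at our disposal. We know of no
earlier example of nonconvergence in a bounded domain with such a
nonlinearity.

\section{Preliminaries}

{\bf Function spaces and the semiflow.}\ \ We write $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2$,
and we put
\[
p=2\gamma+1,\quad f(s)=|s|^{p-1}s,\quad
\J(u)=\frac12\|u\|_\D^2-\frac\lambda2\|u\|^2
+\frac1{p+1}\int_\Omega|u|^{p+1}.
\]
By \cite{CM} (see also \cite[Sections 1, 2]{KZ}), $\D$ embeds compactly
in $L^2$ and continuously in $L^q$ for some $q>2$. Moreover, $\sigma$
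is locally bounded away from zero outside a finite set $Z$. Let $\bT$
be the self-adjoint operator of the form $\|\cdot\|_\D^2$, and set
\[
H=L^2\cap L^\infty,\qquad Y=(\bT+1)^{-1}H\subset X,\qquad
\bN(u)=\bT u-\lambda u+f(u).
\]

We use standard facts on Dirichlet forms \cite[Chapters 2, 6]{Ou}. The
semigroup $e^{-t\bT}$ is positive and contracts every $L^r$ norm. By
the embedding in $L^q$, it maps $L^2$ into $L^\infty$ for $t>0$. Hence
$e^{-t\bT}:L^2\to X$ is compact. The formula
\[
(\bT+1)^{-1}=\int_0^\varepsilon e^{-t}e^{-t\bT}dt
+e^{-\varepsilon}e^{-\varepsilon\bT}(\bT+1)^{-1}
\]
then shows that $Y\subset H$ is compact. The form is also irreducible.
Indeed, if $1_E\D\subset\D$, then
$1_E\in W^{1,2}_{\rm loc}(\Omega\setminus Z)$, so $1_E$ is constant on
the connected set $\Omega\setminus Z$. Consequently, for
$V\in L^\infty$, the lowest eigenvalue of $\bT+V$ is simple. All
eigenfunctions of $\bT+V$ lie in $H$, because
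$|e^{-t(\bT+V)}u|\le e^{t\|V\|_\infty}e^{-t\bT}|u|$.

The functional $\J+\frac\lambda2\|\cdot\|^2$ is convex, lower
semicontinuous and densely defined in $L^2$. Its subdifferential is
$\bT+f$, with domain $\mathrm D(\bT)\cap L^{2p}$. By \cite{Br},
(\ref{P}) therefore defines a continuous semiflow in $L^2$. The
functions $\phi(t)$ and $\J(\phi(t))$ are locally absolutely continuous
for $t>0$, and
\begin{equation}\label{energy}
\partial_t\phi=-\bN(\phi),\qquad
\frac d{dt}\J(\phi)=-\|\partial_t\phi\|^2\qquad\mbox{for a.e. }t>0.
\end{equation}

{\bf The reduced energy.}\ \ Let $u_*\in Y$ be an equilibrium, and put
\[
\bL=\bT-\lambda+p|u_*|^{p-1},\qquad K=\ker\bL,\qquad m=\dim K .
\]
Choose $\psi=(\psi_1,\dots,\psi_m)\in H^m$ such that
$e\mapsto\langle e,\psi\rangle$ is an isomorphism from $K$ to $\R^m$.
For instance, $\psi$ may be a basis of $K$. The operator
\begin{equation}\label{border}
(v,\mu)\longmapsto(\bL v-\mu\cdot\psi,\ \langle v,\psi\rangle)
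\end{equation}
is injective, as one sees by pairing its first component with $K$. It
is Fredholm of index zero. Hence it is an isomorphism, both from
$Y\times\R^m$ to $H\times\R^m$ and from $\mathrm D(\bT)\times\R^m$ to
$L^2\times\R^m$. Since $f\in C^1(H,H)$, for small $b\in\R^m$ the system
\begin{equation}\label{LS}
\bN(u)=\mu\cdot\psi,\qquad\langle u-u_*,\psi\rangle=b
\end{equation}
has a unique solution $(u_b,\mu_b)$ near $(u_*,0)$, and this solution
is $C^1$ in $b$. The \emph{reduced energy} $w(b)=\J(u_b)$ satisfies
$\nabla w(b)=\mu_b$. Equilibria close to $u_*$ in $H$ are close to it
in $Y$, by the equation. So they are exactly the $u_b$ with
$\nabla w(b)=0$.

\begin{lemma}\label{red}
Let $u\in\mathrm D(\bT)\cap L^\infty$ be close to $u_*$ in $H$, and put
$b=\langle u-u_*,\psi\rangle$, $u^\perp=u-u_b$. Then
\begin{equation}\label{split}
\bN(u)=(\bL+V)u^\perp+\nabla w(b)\cdot\psi,
\end{equation}
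where $\|V\|_\infty\to0$ as $u\to u_*$ in $H$. Moreover,
\begin{equation}\label{redest}
\|u^\perp\|_{\mathrm D(\bT)}+|\nabla w(b)|\le C\|\bN(u)\|,\qquad
|\J(u)-w(b)|\le C\|\bN(u)\|^2 .
\end{equation}
\end{lemma}
\pf Identity (\ref{split}) holds with
$V=\int_0^1f'(u_b+su^\perp)\,ds-f'(u_*)$. Since
$\langle u^\perp,\psi\rangle=0$, the first estimate follows from the
invertibility of (\ref{border}). For the same reason
$\langle\bN(u_b),u^\perp\rangle=0$, and Taylor's formula gives
$|\J(u)-\J(u_b)|\le C\|u^\perp\|_\D^2$.\epf

We shall also need the center manifold theorem, in the following form.

\begin{theorem}[see \cite{VI}]\label{cm}
Let $-\bL$ generate an analytic semigroup in a Banach space $E$. Assume
that $\bL$ has compact resolvent and real spectrum, and that
$E=\ker\bL\oplus\mathrm{Range}\,\bL$. Let $G\in C^1(E,E)$, $G(0)=0$,
$G'(0)=0$. Then there are a neighborhood $O$ of $0$ in $\ker\bL$ and a
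$C^1$ map $\Upsilon:O\to\mathrm{Range}\,\bL$, with $\Upsilon(0)=0$ and
$\Upsilon'(0)=0$, having the following property. A solution of
$u_t+\bL u=G(u)$ starting on the graph of $\Upsilon$ has the form
$e(t)+\Upsilon(e(t))$, with $e\in C^1$, until $e(t)$ leaves $O$.
\end{theorem}

\section{Global Attractor and Convergence to Equilibrium}

\begin{lemma}\label{abs}
There is a compact set $\mathcal K\subset X$ which absorbs the bounded
sets of $L^2$.
\end{lemma}
\pf Let $M(t)>0$ solve $M'=|\lambda|M-M^p$ with $M(0+)=\infty$. Testing
the equation with $(\phi-M)^+\in\D$ gives
\[
\frac d{dt}\|(\phi-M)^+\|^2\le2|\lambda|\,\|(\phi-M)^+\|^2 .
\]
Also $\|(\phi-M)^+\|\to0$ as $t\to0$. The same holds for $-\phi$, so
$|\phi(t)|\le M(t)$.

By the compactness of $\D\subset L^2$ and the usual contradiction
argument,
$\|u\|\le\varepsilon\|u\|_\D+C_\varepsilon\|u\|_{L^{p+1}}$ for every
$\varepsilon>0$. Hence
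$(|\lambda|+1)\|u\|^2\le\|u\|_\D^2+\|u\|_{L^{p+1}}^{p+1}+C$. Testing
with $\phi$ now gives $\frac12\frac d{dt}\|\phi\|^2+\|\phi\|^2\le C$.
Thus some ball of $H$ is absorbing.

If $\phi$ stays in this ball during $[t-1,t]$, then
$\lambda\phi-f(\phi)$ is bounded in $H$ there. Since
$\|e^{-s\bT}\|_{H\to X}\le Cs^{-1/2}$ for $s\le1$, the variation of
constants formula gives
\[
\|\phi(t)-e^{-\varepsilon\bT}\phi(t-\varepsilon)\|_X
\le C\sqrt\varepsilon,\qquad0<\varepsilon<1 .
\]
As $e^{-\varepsilon\bT}:L^2\to X$ is compact, the set of all such
$\phi(t)$ is totally bounded in $X$.\epf

In particular $\mathcal E\subset Y$. The next lemma explains the role
of $\lambda_4$.

\begin{lemma}\label{index}
Let $u_*\neq0$ be an equilibrium with $m=\dim\ker\bL\ge2$. Then
$\lambda\ge\lambda_{m+2}$. The inequality is strict if $u_*\ne0$ almost
everywhere.
\end{lemma}
\pf Let
$Q_\nu(v)=\|v\|_\D^2-\lambda\|v\|^2+\nu\int|u_*|^{p-1}v^2$. Let $F$ be
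the span of the eigenfunctions of $\bL$ with nonpositive eigenvalues.
The lowest eigenvalue of $\bL$ is simple, so it is negative, and
$\dim F\ge m+1$. We have $Q_p\le0$ on $F$, while
$Q_p(u_*)=(p-1)\int|u_*|^{p+1}>0$. Hence $F+\R u_*$ has dimension at
least $m+2$.

By the stationary equation, $u_*$ lies in the null space of the
bilinear form of $Q_1$. So
$Q_1(v+cu_*)=Q_1(v)\le Q_p(v)\le0$ for $v\in F$ and $c\in\R$. That is,
\[
\|v\|_\D^2\le\lambda\|v\|^2-\int_\Omega|u_*|^{p-1}v^2
\qquad\mbox{for all }v\in F+\R u_* .
\]
Both assertions follow from the min-max principle.\epf

{\bf Proof of Theorem \ref{main1}:}\ \ The topologies of $X$ and $L^2$
coincide on $\mathcal K$. Hence the $\omega$-limit set of $\mathcal K$
is an attractor with the properties stated in (i). By (\ref{energy})
and the invariance principle, each $\omega(\phi_0)$ is a nonempty,
compact, connected subset of $\mathcal E$.

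For (ii), take $u_*\in\omega(\phi_0)$ and perform the reduction at
$u_*$. We claim that $\phi$ converges if, for some small $b_0$ with
$\bar u:=u_{b_0}\in\omega(\phi_0)$ and some $\nu\in(0,\frac12]$,
\begin{equation}\label{loj}
|w(b)-w(b_0)|^{1-\nu}\le C|\nabla w(b)|\qquad\mbox{for $b$ near }b_0 .
\end{equation}
Indeed, (\ref{redest}) then gives
$|\J(u)-\J(\bar u)|^{1-\nu}\le C\|\bN(u)\|$ for all
$u\in\mathcal K\cap\mathrm D(\bT)$ in some $L^2$-ball around $\bar u$.
We have $\J(\phi(t))\downarrow\J(\bar u)$, and we may assume that this
limit is not attained. For large $t$, as long as $\phi$ is in the ball,
(\ref{energy}) yields
\[
\|\partial_t\phi\|\le-C\frac d{dt}\big(\J(\phi)-\J(\bar u)\big)^\nu .
\]
Start at a time when $\|\phi-\bar u\|$ and $\J(\phi)-\J(\bar u)$ are
small. Then the orbit never leaves the ball and has finite length. This
proves the claim.

If $\gamma$ is an integer, $\bN:Y\to H$ and $\J:Y\to\R$ are continuous
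polynomials. So $w$ is analytic, and (\ref{loj}) with $b_0=0$ is the
gradient inequality of \L ojasiewicz.

Now let $\lambda<\lambda_4$, and suppose that $\omega(\phi_0)$ is not a
point. We may take $u_*\ne0$. Then $m\le1$ by Lemma \ref{index}, and
$m=1$ because $u_*$ is not isolated. Every neighborhood of $u_*$
contains a nontrivial subcontinuum of $\omega(\phi_0)$. It has the form
$\{u_b:b\in I\}$, where $I$ is a nontrivial interval on which $w'=0$.
At an interior point $b_0$ of $I$, (\ref{loj}) holds trivially. Hence
$\phi$ converges, a contradiction.\epf

\section{Realization of the Reduced Energy}

In Sections 4 and 5 the hypotheses of Theorem \ref{main2} are in force.
We put $n=N-1\ge2$ and $\sigma=1+h$, and we write $\bN_h$, $\J_h$ to
show the dependence on $h$. The $C^k$ norm is denoted by $|\cdot|_k$.
We fix $0<\theta<\min\{1,p-1\}$, and $C_D^{2,\theta}$ stands for the
$C^{2,\theta}$ functions that vanish on the boundary.
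\medskip

{\bf A. A sphere of stationary states.}\ \ Let $P(x)=x_N(1-|x|^2)$.

\begin{lemma}\label{base}
For $h=0$ there is an equilibrium $U\in C^{3,\theta}(\overline B)$, odd
in $x_N$ and radial in $(x_1,\dots,x_n)$, with $U/P\ge c>0$. The kernel
of the linearization at $U$ has the basis
$x_j\partial_NU-x_N\partial_jU$, $1\le j\le n$.
\end{lemma}
\pf The eigenvalue $\Lambda_2=\Lambda_4$ has an eigenfunction $e$ with
$e/P\ge c>0$. In the upper half ball, $\varepsilon e$ is a subsolution
for small $\varepsilon$, and $\lambda^{1/(p-1)}$ is a supersolution.
Monotone iteration from $\varepsilon e$, followed by odd reflection,
gives $U$. Its regularity follows from elliptic estimates, since
$f\in C^{1,\theta}_{\rm loc}$.

By rotation invariance the listed functions lie in the kernel. They are
independent, because
\begin{equation}\label{pair}
\int_B(x_j\partial_NU-x_N\partial_jU)\,x_i\,dx=c_*\delta_{ij}
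\quad(i,j\le n),\qquad c_*:=\int_Bx_NU\,dx>0 .
\end{equation}
So the kernel has dimension $m\ge n\ge2$. Lemma \ref{index} gives
$\Lambda_{m+2}<\lambda\le\Lambda_{N+2}$, whence $m\le n$.\epf

Put $\psi_j=-x_j/c_*$ for $1\le j\le n$. By (\ref{pair}), the operator
(\ref{border}) at $U$ is invertible, also in Sobolev and H\"older
spaces. Apply the implicit function theorem in
$W^{2,q}\cap W^{1,q}_0$, $q>N$, to the system
\begin{equation}\label{sys}
\bN_h(u)=\mu\cdot\psi,\qquad\langle u,\psi\rangle=a .
\end{equation}
For small $(a,h)\in\R^n\times C^1(\overline B)$ it has a unique
solution $(u_a,\mu)$ near $(U,0)$, which is $C^1$ in $(a,h)$. Let
$W_h(a)=\J_h(u_a)$. Differentiating the constraint, we find that
$\nabla W_h=\mu$, and that the derivative of $h\mapsto W_h$ is
\begin{equation}\label{A}
(\bA_hh')(a)=\frac12\int_Bh'\,|\nabla u_a|^2dx .
\end{equation}
For $h=0$, $u_a$ is the rotation of $U$ with axis
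$(-a,\sqrt{1-|a|^2})$. Thus $W_0$ is constant. The rest of this section
proves the following result.

\begin{theorem}\label{real}
There is $\rho>0$ with the following property. For every
$g\in C^\infty(\{|a|\le\rho\})$ and all sufficiently small
$\varepsilon>0$, there is $h_\varepsilon\in C^\infty(\overline B)$ such
that
\[
W_{h_\varepsilon}(a)=W_0+\varepsilon g(a)\qquad\mbox{for }|a|\le\rho ,
\]
and $h_\varepsilon\to0$ in $C^\infty(\overline B)$ as
$\varepsilon\to0$.
\end{theorem}

{\bf B. Straightening the nodal set.}\ \ Consider a family $F_h$ of
smooth maps, indexed by $h\in C^\infty(\overline B)$, from a fixed
region of a Banach space into a Banach space. We call it \emph{tame} if
there are $\ell\in\mathbb N$ and $\delta\in(0,1)$ such that
\[
\sup\|D^kF_h\|\le C_k(1+|h|_{k+\ell})\qquad\mbox{for all $k\ge0$,
whenever }|h|_\ell\le\delta .
\]
Below, $\ell$ is increased, and $\delta$ and a radius $\rho_0$ are
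decreased, finitely many times. Constants never depend on $h$.

Given $k\ge1$, put $\Theta=\Theta_k=(1+|h|_{k+\ell})^{1/k}$.
Interpolation gives $|h|_{j+\ell}\le C_k\Theta^j$ for $j\le k$. So for
any fixed $i_0$, after increasing $\ell$ by $i_0$, a tame family
satisfies
\begin{equation}\label{theta}
\|D^{i+j}F_h\|\le C_k\Theta^j,\qquad0\le i\le i_0,\quad0\le j\le k .
\end{equation}
We shall also use the interpolation inequality
\begin{equation}\label{interp}
\Theta^{k-j}|g|_j\le C_k\big(|g|_k+\Theta^k|g|_0\big),\qquad0\le j\le k,
\end{equation}
and its analogue for Sobolev norms.

By (\ref{theta}) and the chain rule, derivatives, products and
compositions of tame families are tame. So is a bounded implicit
function $\xi_h(t)$ defined by $G_h(t,\xi)=0$, if $G_h$ is tame and
$(\partial_\xi G_h)^{-1}$ is uniformly bounded. Indeed,
$\|D^jG_h\|\le C_k\Theta^{j-1}$ for $1\le j\le k$, and differentiating
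the equation gives $\|D^j\xi_h\|\le C_k\Theta^{j-1}$ by induction.

Away from the poles of $\overline B$ we use the coordinates
\[
x=(\sqrt{1-z^2}\;y,\ z),\qquad y\in\Sigma:=\{y\in\R^n:|y|\le1\},\quad|z|<1 .
\]
Let $I=[-\frac14,\frac14]$. The next lemma shows that, although $f$ is
not smooth, $u_a$ depends smoothly on $a$ once its nodal set has been
flattened.

\begin{lemma}\label{flat}
For some $\rho_0>0$, the following hold for $|a|\le\rho_0$ and
$|y|\le\frac34$.

(i) $W_h$ is tame. If $|h|_{k+4}\le\delta$ and
$|h+h'|_{k+4}\le\delta$, then
\[
|\bA_hh'|_k\le C_k|h'|_{k+4},\qquad
|W_{h+h'}-W_h-\bA_hh'|_k\le C_k|h'|_{k+4}^2 .
\]

(ii) There is a tame function $\zeta_h(a,y)$, with
$|\zeta_h|\le\frac1{16}$, such that
\[
v(a,y,s):=u_a(y,\zeta_h(a,y)+s),\qquad s\in I,
\]
vanishes at $s=0$ and satisfies $v/s\ge c>0$. The map
$(a,y)\mapsto v(a,y,\cdot)\in C^{2,\theta}(I)$ is tame.

(iii) $\zeta_h\to\zeta_0$ in $C^2$ as $|h|_\ell\to0$, and
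$\nabla_a\zeta_0(0,y)=y$.
\end{lemma}
\pf \emph{Step 1: new unknowns.} Let $\varrho=1-|y|^2$, and define
\[
\mathcal Z=\{\zeta:\varrho\zeta\in C_D^{2,\theta}(\Sigma)\},\qquad
\mathcal V=\{v\in C_D^{2,\theta}(\overline B):v|_{z=0}=0\}.
\]
If a $C^{k,\theta}$ function vanishes on a smooth hypersurface, its
quotient by a defining function is $C^{k-1,\theta}$. Therefore
$\mathcal Z$ consists of the $\zeta\in C^{1,\theta}(\Sigma)$ that are
$C^2$ in the interior and satisfy
$\varrho\nabla^2\zeta\in C^\theta(\Sigma)$. In particular,
$\mathcal Z$ is an algebra in which strictly positive functions are
invertible.

Near $z=0$ we have $P=z(1-z^2)\varrho$. Dividing first by $z$ and then
by $\varrho$, we see that $v\mapsto v/P$ is bounded from $\mathcal V$
to $C^\theta(\overline B)$. Since $U/P\ge c$, the map
\begin{equation}\label{fsmooth}
v\longmapsto f(v)=f(P)\,(v/P)^p\in C^\theta(\overline B)
\end{equation}
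is smooth, with each derivative bounded, on a fixed neighborhood of $U$
in $\mathcal V$.

Choose cutoffs $\chi\in C_0^\infty(-\frac12,\frac12)$, equal to $1$ on
$I$, and $\chi_1\in C_0^\infty(-1,1)$, equal to $1$ on
$[-\frac12,\frac12]$. Choose $\chi_0\in C_0^\infty(\{|y|<1\})$, equal
to $1$ for $|y|\le\frac45$. For small $\zeta\in\mathcal Z$ and
$\eta\in\R^n$, the formulas
\[
\Phi_\zeta(y,z)=(y,\ z+\chi(z)\zeta(y)),\qquad
\Psi_\eta(y,z)=(y+\chi_0(y)\chi_1(z)\eta,\ z)
\]
define diffeomorphisms of $\overline B$, equal to the identity near the
poles. Substitute $u=v\circ\Phi_\zeta^{-1}\circ\Psi_\eta^{-1}$, with
$v\in\mathcal V$, and set
\[
G_h(a,\eta;\zeta,v,\mu)=
\big((\bN_h(u)-\mu\cdot\psi)\circ\Psi_\eta\circ\Phi_\zeta,\
\langle u,\psi\rangle-a\big).
\]
The parameter $\eta$ will be used in Step 4.

\emph{Step 2: $G_h$ is tame near $(0,0;0,U,0)$, with values in
$C^\theta(\overline B)\times\R^n$.} Pulling back by $\Phi_\zeta$
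replaces $\partial_z$ and $\partial_{y_i}$ by
\[
D_z=(1+\chi'\zeta)^{-1}\partial_z,\qquad
D_i=\partial_{y_i}-\chi\,\zeta_{y_i}D_z .
\]
Second derivatives of $\zeta$ thus occur only through the products
\[
\zeta_{y_iy_j}v_z=(\varrho\,\zeta_{y_iy_j})\,(v_z/\varrho).
\]
These are bounded bilinear maps into $C^\theta$, since $v_z$ vanishes
for $|y|=1$. All other terms are smooth functions of
$(z,\zeta,\nabla\zeta)$ times derivatives of $v$ of order at most two.
In particular $u\in C^{2,\theta}_D(\overline B)$, and $u$ is close to
$U$ in $C^2$.

The coefficients of the equation, composed with
$\Psi_\eta\circ\Phi_\zeta$, are smooth $C^\theta$-valued functions of
$(\eta,\zeta)$. Their $k$-th derivatives are bounded by
$C_k(1+|h|_{k+2})$. Together with (\ref{fsmooth}), this gives
\begin{equation}\label{Gk}
\|D^kG_h\|\le C_k(1+|h|_{k+2}),\qquad\|G_h-G_0\|_{C^1}\le C|h|_3 .
\end{equation}
After a change of variables in the integrals, the first bound also
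holds for $\J_h(u)$ as a function of $(\eta,\zeta,v)$.

\emph{Step 3: the implicit function.} Recall that $U\in C^{3,\theta}$
and $\bN_0(U)=0$. A pointwise differentiation shows that the derivative
of $G_0$ in $(\zeta,v,\mu)$ at the base point is the operator
(\ref{border}) applied to $(\dot u,\dot\mu)$, where
\[
\dot u=\dot v-\chi\,\dot\zeta\,U_z .
\]
The map $(\dot\zeta,\dot v)\mapsto\dot u$ is bounded from
$\mathcal Z\times\mathcal V$ to $C_D^{2,\theta}(\overline B)$, because
$U_z\in C^{2,\theta}$ vanishes for $|y|=1$. It is bijective, since
\[
\dot\zeta=-\frac{\dot u(\cdot,0)/\varrho}{U_z(\cdot,0)/\varrho}
\]
is a quotient in $\mathcal Z$ with strictly positive denominator. So
the derivative is invertible.

By (\ref{Gk}), for small $a$, $\eta$ and $|h|_3$ the equation $G_h=0$
has a unique solution $(\zeta^{a,\eta},v^{a,\eta},\mu)$ in a fixed
neighborhood of $(0,U,0)$. This solution is tame in $(a,\eta)$, and the
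corresponding $u$ is $u_a$. Hence $W_h$ is tame. Next replace $h$ by
$h+t\,h'/|h'|_{k+4}$ and treat $t$ as one more parameter. The map $G$
is affine in $t$, and its derivatives of order at most $k+2$ are
bounded. So are those of $W$ in $(a,t)$, and Taylor's formula in $t$
completes the proof of (i).

\emph{Step 4: regularity in $y$.} Put
$\tilde\zeta(y)=\zeta^{a,0}(y+\chi_0(y)\eta)$ and
$\tilde v=v^{a,0}\circ\Psi_\eta$. By the choice of the cutoffs,
\[
\Psi_\eta\circ\Phi_{\tilde\zeta}=\Phi_{\zeta^{a,0}}\circ\Psi_\eta .
\]
So $(\tilde\zeta,\tilde v,\mu)$ solves $G_h(a,\eta;\cdot)=0$. For small
parameters it lies in the neighborhood of uniqueness. Indeed, these
compositions are uniformly bounded operators on $\mathcal Z$ and
$\mathcal V$, and $U\circ\Psi_\eta\to U$ in $C^{2,\theta}$. Therefore
\[
\zeta^{a,0}(y+\eta)=\zeta^{a,\eta}(y),\qquad
v^{a,0}(y+\eta,s)=v^{a,\eta}(y,s)\qquad(|y|\le\tfrac34,\ s\in I).
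\]
Derivatives in $y$ are thus derivatives in $\eta$. This proves (ii),
with $\zeta_h(a,y)=\zeta^{a,0}(y)$.

Finally, $\zeta_h\to\zeta_0$ uniformly by (\ref{Gk}), and hence in
$C^2$ by interpolation. For $h=0$ the nodal set of $u_a$ is
$z\sqrt{1-|a|^2}=a\cdot y\,\sqrt{1-z^2}$, so
$\nabla_a\zeta_0(0,y)=y$.\epf

{\bf C. The singularity of the energy density.}\ \ From now on we write
$\zeta=\zeta_h$. Fix $\chi_2\in C_0^\infty(-\frac18,\frac18)$, equal to
$1$ on $[-\frac1{16},\frac1{16}]$. In the coordinates $y$ and
$s=z-\zeta(a,y)$, define $E(a,y,s)$ by
\[
\tfrac12\chi_2(z)\,|\nabla u_a|^2\,dx=E(a,y,s)\,dy\,ds .
\]
It is supported in $|s|\le\frac3{16}$. The following lemma is the only
place where we use that $\gamma$ is not an integer.

\begin{lemma}\label{symbol}
For $\tau\ge1$,
\[
\int e^{i\tau s}E(a,y,s)\,ds
=\tau^{-p-2}\big(m_0(a,y)+\tau^{-1}m_1(a,y,\tau)\big).
\]
Here $m_0$ is real and tame, $|m_0|\ge c>0$, and $m_1$ is tame in
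$(a,y)$ uniformly in $\tau$.
\end{lemma}
\pf We use the Besov spaces $\Be^\nu=B^\nu_{1,\infty}(I)$, $\nu>1$. A
function belongs to $\Be^\nu$ if its differences of a fixed order
greater than $\nu$, with step $t$, are $O(t^\nu)$ in $L^1$. The
following facts are standard \cite{RS}. The space $\Be^\nu$ is an
algebra of continuous functions. The map $g\mapsto g^p$ is smooth, with
bounded derivatives, on bounded subsets of $\Be^\nu$ where $g\ge c>0$.
Also, $g\in\Be^{\nu+1}$ if and only if $g,g'\in\Be^\nu$.

Three further facts follow directly from the definition. First,
$f\in\Be^{p+1}$. Second, the map
$g\mapsto(g-g(0))/s=\int_0^1g'(ts)\,dt$ is bounded from $\Be^{\nu+1}$
to $\Be^\nu$. Third, if $g$ is supported in $|s|\le\frac3{16}$, its
Fourier transform is bounded by $C\tau^{-\nu}\|g\|_{\Be^\nu}$.

In the rest of the proof, ``$g\in\Be^\nu$'' means that
$(a,y)\mapsto g(a,y,\cdot)\in\Be^\nu$ is tame. Equation (\ref{sys})
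reads
\begin{equation}\label{ode}
v_{ss}=c_0\,(v/s)^pf(s)+\mathbf M_1v_s+\mathbf M_2v+c_1,\qquad
c_0=\frac1{\sigma|\nabla_xs|^2}\ge c>0 ,
\end{equation}
where $\mathbf M_1,\mathbf M_2$ are differential operators in $y$
alone. Their coefficients, and $c_0,c_1$, are tame functions of
$(a,y,s)$. By Lemma \ref{flat}, $v\in\Be^{2+\theta}$. If $v\in\Be^\nu$
with $\nu>2$, the right side of (\ref{ode}) is in
$\Be^{\min\{\nu-1,p+1\}}$, so $v\in\Be^{\min\{\nu+1,p+3\}}$. After
finitely many steps we obtain $v\in\Be^{p+3}$.

We have
\[
E=g_0v_s^2+v_s\,g_1\cdot\nabla_yv+g_2(\nabla_yv,\nabla_yv),
\]
where the $g_i$ are tame in $(a,y,s)$ and $g_0|_{s=0}\ge c>0$.
Differentiate in $s$ and use (\ref{ode}). This gives
\[
E_s-q\,f(s)\in\Be^{p+2},\qquad
q:=(2g_0v_s+g_1\cdot\nabla_yv)\,c_0\,(v/s)^p\in\Be^{p+2}.
\]
Since $\nabla_yv=0$ at $s=0$, the tame function
$q_0:=q|_{s=0}=2g_0c_0v_s^{p+1}|_{s=0}$ has a positive lower bound.
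Moreover,
\[
\partial_s\big((q-q_0)f\big)=\Big(q_s+p\,\frac{q-q_0}s\Big)f\in\Be^{p+1}.
\]
Hence $E_s-q_0\,\chi_2(s)f(s)\in\Be^{p+2}$, and this function is
supported in $|s|\le\frac3{16}$. The Fourier transform of the
homogeneous function $f$ gives
\[
\int e^{i\tau s}\chi_2(s)f(s)\,ds
=-2i\,\Gamma(p+1)\sin(\pi\gamma)\,\tau^{-p-1}+O(\tau^{-\infty}).
\]
Dividing by $-i\tau$, we obtain the assertion with
$m_0=2\Gamma(p+1)\sin(\pi\gamma)\,q_0$.\epf

{\bf D. A right inverse of the linearization.}

\begin{proposition}\label{inverse}
There are $\rho$, $\ell$, $\delta$ and, for $|h|_\ell\le\delta$, linear
operators $\bR_h:C^\infty(\{|a|\le\rho\})\to C^\infty(\overline B)$
such that $\bA_h\bR_hg=g$ for $|a|\le\rho$, and
\[
|\bR_hg|_k\le C_k\big(|g|_{k+\ell}+|h|_{k+\ell}|g|_0\big),\qquad k\ge0 .
\]
\end{proposition}
\pf \emph{Step 1: oscillatory integrals.} Write $y=r\omega$ and
$\xi=\tau\omega$, where $\omega\in S^{n-1}$,
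$r\in[\frac14,\frac12]$ and $\tau>0$. We regard $r$ as a parameter, and
all estimates are uniform in $r$. Put
$\varphi(a,\xi)=\tau\zeta(a,r\omega)$. By Lemma \ref{flat}(iii), after
decreasing $\rho_0$ and $\delta$,
\begin{equation}\label{phase}
\|\partial_\xi\nabla_a\varphi-r\,\mathrm{Id}\|\le r/2
\qquad(|a|\le\rho_0,\ \xi\ne0).
\end{equation}
Fix $\kappa\in C_0^\infty(\{|a|<\rho_0\})$, equal to $1$ near $0$. Let
$m(a,\xi)$, $|\xi|\ge1$, be tame in $a$ uniformly in $\xi$, and let it
vanish for $a\notin\mathrm{supp}\,\kappa$. Define
\[
(\bF_mG)(a)=\int_{|\xi|\ge1}e^{i\varphi(a,\xi)}m(a,\xi)G(\xi)\,d\xi .
\]
The kernel of $\bF_m^*\bF_m$ is an integral in $a$ with phase
$\varphi(a,\xi')-\varphi(a,\xi)$. By (\ref{phase}), the gradient of
this phase has length at least $\frac r2|\xi-\xi'|$. Its derivatives of
order at most $n+2$ are $O(|\xi-\xi'|)$. After $n+1$ integrations by
parts the kernel is $O((1+|\xi-\xi'|)^{-n-1})$, and Schur's test gives
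\[
\|\bF_m\|_{L^2\to L^2}\le C\sup_\xi|m(\cdot,\xi)|_{n+1}.
\]
No regularity of $m$ in $\xi$ is needed here. Now differentiate
$\bF_mG$ under the integral sign. In $\bF_m^*g$, integrate by parts in
$a$, using $|\nabla_a\varphi|\ge\frac r2|\xi|$. By (\ref{theta}) and
the $L^2$ bound, for $\Theta=\Theta_k$ and $j\le k$ we obtain
\begin{equation}\label{F}
\begin{aligned}
\|\bF_mG\|_{H^k}&\le C_k\sum_{i\le k}\Theta^{k-i}\big\||\xi|^iG\big\|,\\
\big\||\xi|^j\bF_m^*g\big\|&\le C_k\sum_{i\le j}\Theta^{j-i}\|g\|_{H^i}.
\end{aligned}
\end{equation}

\emph{Step 2: an approximate inverse.} Let
$\chi_3\in C_0^\infty(\frac14,\frac12)$ have integral $1$. Let
$\chi_4$ be smooth, with $\chi_4(\tau)=0$ for $\tau\le1$ and
$\chi_4(\tau)=1$ for $\tau\ge2$. Set
\[
m_2(a,\xi)=(2\pi)^{-n}\kappa(a)\chi_4(\tau)\,
\frac{|\det\partial_\xi\nabla_a\varphi(a,\xi)|}{m_0(a,r\omega)},
\]
and for $g\in C_0^\infty(\R^n)$ define
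\[
(\bB_hg)(r\omega,z)=\chi_2(z)\chi_3(r)\,r^{1-n}\int_1^\infty
e^{i\tau z}\,\tau^{p+n+1}(\bF_{m_2}^*g)(\tau\omega)\,d\tau .
\]
This is a complex-valued function with compact support in $B$. It is an
integral in $(a,\tau)$ with phase $\tau(z-\zeta(a,y))$. Apart from the
factor $\tau^{p+n+1}\chi_4(\tau)g(a)$, its amplitude is tame in
$(a,y,z)$.

Fix an integer $j_1>p+n+2$ and let $\Theta=\Theta_{k+j_1}$. Taking $k$
derivatives in $(y,z)$ produces terms with an extra factor $\tau^j$,
$j\le k$, and amplitude $O(\Theta^{k-j})$. In such a term, integrate by
parts $j+j_1$ times in $a$. The $\tau$-integral then converges, and the
term is bounded by $C_k\sum_{i\le k+j_1}\Theta^{k+j_1-i}|g|_i$. By
(\ref{interp}), with a larger $\ell$,
\begin{equation}\label{B}
|\bB_hg|_k\le C_k\big(|g|_{k+\ell}+|h|_{k+\ell}|g|_0\big).
\end{equation}

Insert $\bB_hg$ in (\ref{A}). Using Lemma \ref{symbol}, together with
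$dy=r^{n-1}dr\,d\omega$ and $d\xi=\tau^{n-1}d\tau\,d\omega$, we find
\begin{equation}\label{AB}
\kappa\,\bA_h\bB_hg=\int\chi_3(r)\Big(\bF_{\kappa m_0}\bF_{m_2}^*g
+\bF_{\kappa m_1}|\xi|^{-1}\bF_{m_2}^*g\Big)dr .
\end{equation}

\emph{Step 3: the error gains one derivative.} We claim that
$\kappa\bA_h\bB_h=\kappa^2+\bS_h$, where
\begin{equation}\label{S}
\|\bS_hg\|_{H^{k+1}}\le C_k\big(\|g\|_{H^k}+|h|_{k+\ell}\|g\|\big),
\qquad k\ge0 .
\end{equation}
The second term in (\ref{AB}) satisfies this bound. This follows from
(\ref{F}), with $k+1$ in place of $k$, and (\ref{interp}).

For the first term we use Kuranishi's substitution. Write
\[
\varphi(a,\xi)-\varphi(b,\xi)=(a-b)\cdot\Xi,\qquad
\Xi=\int_0^1\nabla_a\varphi(b+t(a-b),\xi)\,dt .
\]
By (\ref{phase}), $\xi\mapsto\Xi$ is a homogeneous diffeomorphism of
$\R^n\setminus\{0\}$. Its inverse is tame on compact annuli. The kernel
of $\bF_{\kappa m_0}\bF_{m_2}^*$ is therefore
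\[
(2\pi)^{-n}\kappa(a)\kappa(b)\int e^{i(a-b)\cdot\Xi}\,q(a,b,\Xi)\,d\Xi,
\]
where
\[
q=\chi_4(|\xi|)\,\frac{m_0(a,r\omega)}{m_0(b,r\omega)}\,
\frac{|\det\partial_\xi\nabla_b\varphi(b,\xi)|}{|\det\partial_\xi\Xi|}.
\]
The function $q$ is tame and vanishes near $\Xi=0$. For large $\Xi$ it
is homogeneous of degree zero, and $q(b,b,\Xi)=1$. Write
$q(a,b,\Xi)=q(b,b,\Xi)+(a-b)\cdot q_1$ and integrate by parts in
$\Xi$. Then $\bF_{\kappa m_0}\bF_{m_2}^*=\kappa^2+\mathrm{Op}(q_2)$,
where $\mathrm{Op}(q_2)$ is the pseudodifferential operator with
amplitude
\[
q_2=\kappa(a)\kappa(b)\big(q(b,b,\Xi)-1+i\,\mathrm{div}_\Xi\,q_1\big).
\]
This amplitude has order $-1$ and compact support in $(a,b)$. An
operator with such an amplitude maps $L^2$ to $H^1$, with norm
controlled by a fixed finite number of symbol seminorms \cite{Ta}.
Furthermore,
\[
\partial_j\mathrm{Op}(q_2)=\mathrm{Op}(q_2)\,\partial_j
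+\mathrm{Op}\big((\partial_{a_j}+\partial_{b_j})q_2\big).
\]
By (\ref{theta}), it follows that
$\|\mathrm{Op}(q_2)g\|_{H^{k+1}}\le
C_k\sum_{i\le k}\Theta^{k-i}\|g\|_{H^i}$. With (\ref{interp}), this
proves (\ref{S}).

\emph{Step 4: removal of the error.} Let $0\le\kappa_\rho\le1$ be a
cutoff, supported in $|a|\le2\rho$ and equal to $1$ for $|a|\le\rho$.
Use H\"older's inequality, the embedding $H^1\subset L^{2n/(n-1)}$, and
(\ref{S}) with $k=0$. They give
$\|\kappa_\rho\bS_h\|_{L^2\to L^2}\le C\rho^{1/2}$. Fix $\rho$ so small
that this norm is at most $\frac12$ and that $\kappa=1$ for
$|a|\le2\rho$.

Extend $g$ from $\{|a|\le\rho\}$ to $\R^n$ by a linear operator that is
bounded in every $C^k$. Solve
\[
\tilde g+\kappa_\rho\bS_h\tilde g=\kappa_\rho g
\]
in $L^2$. Then $\|\tilde g\|\le C|g|_0$. By (\ref{S}) and induction on
$k$, $\tilde g$ is smooth and
$\|\tilde g\|_{H^k}\le C_k(|g|_k+|h|_{k+\ell}|g|_0)$. For $|a|\le\rho$
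we have $\bA_h\bB_h\tilde g=\tilde g+\bS_h\tilde g=g$. Since $\bA_h$ is
real, we may take $\bR_hg=\mathrm{Re}\,\bB_h\tilde g$. The stated bound
follows from (\ref{B}) and the Sobolev embedding.\epf

{\bf Proof of Theorem \ref{real}:}\ \ Fix $\ell\ge4$ and $\delta$ for
which Lemma \ref{flat}(i) and Proposition \ref{inverse} hold. Let
$\Pi_\tau$, $\tau\ge1$, be the usual smoothing operators on
$C^\infty(\overline B)$, obtained by extension and convolution. For
$j\le k$ they satisfy
\[
|\Pi_\tau v|_k\le C_k\tau^{k-j}|v|_j,\qquad
|v-\Pi_\tau v|_j\le C_k\tau^{j-k}|v|_k .
\]
Define $\tau_0$ by $\tau_0^{-10\ell}=\varepsilon(1+|g|_\ell)$, and let
$\tau_{j+1}=\tau_j^{3/2}$. Starting from $h_0=0$, put
\[
g_j=W_0+\varepsilon g-W_{h_j},\qquad v_j=\bR_{h_j}g_j,\qquad
h_{j+1}=h_j+\Pi_{\tau_j}v_j .
\]
The constants below may depend on $g$, but not on $j$ or on
$\tau_0\ge2$. We show by induction that, for small $\varepsilon$,
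\begin{equation}\label{ind}
|h_j|_{2\ell}\le\delta,\qquad|g_j|_\ell\le\tau_j^{-10\ell}.
\end{equation}
This is true for $j=0$. Assume it up to the index $j$. For $i\le j$,
the tame estimates give $|v_i|_k\le C_k(1+|h_i|_{k+2\ell})$. Hence
\[
1+|h_{i+1}|_{k+2\ell}\le C_k\tau_i^{2\ell}\,(1+|h_i|_{k+2\ell}).
\]
Since $\prod_{i<j}\tau_i\le\tau_j^2$, we obtain, for every $k$,
\begin{equation}\label{vj}
|v_j|_k\le C_k^{j+1}\tau_j^{4\ell}\le C_k'\tau_j^{5\ell},\qquad
|v_j|_0\le C|g_j|_\ell\le C\tau_j^{-10\ell}.
\end{equation}
Thus $|\Pi_{\tau_i}v_i|_{2\ell}\le C\tau_i^{-8\ell}$ for $i\le j$, and
$|h_{j+1}|_{2\ell}\le\delta$ if $\tau_0$ is large. Next,
\[
g_{j+1}=\bA_{h_j}(v_j-\Pi_{\tau_j}v_j)
-\big(W_{h_{j+1}}-W_{h_j}-\bA_{h_j}\Pi_{\tau_j}v_j\big).
\]
Lemma \ref{flat}(i) and (\ref{vj}) give
\[
|g_{j+1}|_\ell\le C\tau_j^{-21\ell}|v_j|_{23\ell}
+C|\Pi_{\tau_j}v_j|_{2\ell}^2\le C\tau_j^{-16\ell}.
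\]
For large $\tau_0$ this is at most
$\tau_j^{-15\ell}=\tau_{j+1}^{-10\ell}$, which proves (\ref{ind}).

Finally, (\ref{vj}) and interpolation give
$|v_j|_k\le C_k|v_j|_0^{1/2}|v_j|_{2k}^{1/2}\le C_k\tau_j^{-2\ell}$. So
$h_j$ converges in $C^\infty(\overline B)$ to a limit $h_\varepsilon$
with $|h_\varepsilon|_k\le C_k\tau_0^{-2\ell}$ for all $k$. Since
$g_j\to0$, we have $W_{h_\varepsilon}=W_0+\varepsilon g$.\epf

\section{A Nonconvergent Solution in the Case of a Ball}

We control the reduced energy, but not the exact vector field on the
center manifold. We therefore need a spiral that traps every curve
along which the energy decreases at a definite rate.

For $b\in\R^2$ with $|b|>1$, let $\vartheta$ be the polar angle and let
$s=1/(|b|-1)$. Fix $w_0\in C^\infty(\R^2)$, supported in
$1\le|b|\le\frac32$, such that
\[
w_0(b)=\exp\big(-s-2\cos(\vartheta-s)\big)\qquad
\mbox{for }1<|b|\le\tfrac54 .
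\]

\begin{lemma}\label{spiral}
For every $c>0$ there is a point $b_0$, $1<|b_0|<\frac54$, with the
following property. Let $b:[0,T)\to\R^2$ be a $C^1$ curve with
$b(0)=b_0$ and
\begin{equation}\label{pseudo}
\dot b\cdot\nabla w_0(b)\le-c\big(|\dot b|^2+|\nabla w_0(b)|^2\big).
\end{equation}
Then $1<|b(t)|\le|b_0|$ for all $t$. If $T=\infty$, the limit set of
the curve is the whole unit circle.
\end{lemma}
\pf Put $\varphi=\vartheta-s$, with $\vartheta$ continued along the
curve. For $1<|b|<\frac54$,
\[
\nabla\log w_0=(1+2\sin\varphi)\nabla\varphi-\nabla\vartheta,\qquad
|\nabla\varphi|\ge s^2,\qquad|\nabla\vartheta|\le1 .
\]
Since $\nabla\varphi$ and $\nabla\vartheta$ are independent,
$\nabla w_0\ne0$ in this annulus. By (\ref{pseudo}), $\dot b\ne0$ there
as well.

Choose $s_0>4$ with $2c(s_0^2-1)>1$, and let $b_0$ be the point
$s=s_0$, $\varphi=0$. While the curve is in the annulus, the decrease
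of $w_0$ gives $s+2\cos\varphi\ge s_0+2$, so $s\ge s_0$. By
(\ref{pseudo}),
$\dot b\cdot\nabla\log w_0\le-2c|\dot b|\,|\nabla\log w_0|$. At a time
when $\varphi=\pm\pi/2$, this gives
\[
(1\pm2)\,\dot\varphi=\dot b\cdot\nabla\log w_0+\dot\vartheta
\le\big(1-2c(s^2-1)\big)|\dot b|<0 .
\]
Thus $\dot\varphi<0$ at $\varphi=\pi/2$, and $\dot\varphi>0$ at
$\varphi=-\pi/2$. It follows that $|\vartheta-s|<\pi/2$ throughout. In
particular the curve cannot reach $|b|=1$ in finite time, since that
would require infinite length.

If $T=\infty$, then $\int_0^\infty|\nabla w_0(b)|^2dt<\infty$. So
$s\to\infty$ along a sequence of times. By monotonicity
$w_0(b(t))\to0$. Hence $s(t)\to\infty$, and therefore
$\vartheta(t)\to\infty$.\epf

{\bf Proof of Theorem \ref{main2}:}\ \ The size of the center manifold
will depend on $\sigma$, so we prescribe spirals at all small scales.
The function
\[
w_*(b)=\sum_{j\ge1}2^{-j^2}w_0(2^jb)
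\]
is smooth and vanishes to infinite order at $0$. Its terms have
disjoint supports. Apply Theorem \ref{real} to
\[
g(a)=w_*(a_1,a_2)+a_3^2+\dots+a_n^2 ,
\]
where the squares are absent if $n=2$. Fix $\varepsilon$ so small that
$\sigma=1+h$, $h=h_\varepsilon$, is positive and lies in the given
neighborhood of $1$.

Since $\nabla W_h(0)=0$, the function $u_*:=u_a|_{a=0}$ is an
equilibrium. Let $\bL$ be the linearization at $u_*$, and let
$e_i=\partial_{a_i}u_a|_{a=0}$. Differentiating (\ref{sys}) gives
\[
\bL e_i=\sum_j\partial_i\partial_jW_h(0)\,\psi_j,\qquad
\langle e_i,\psi_j\rangle=\delta_{ij}.
\]
The linearization of (\ref{sys}) in $(u,\mu)$ is injective. Hence
$\ker\bL$ consists of the sums $\sum c_ie_i$ with
$\nabla^2W_h(0)c=0$. That is, $K=\ker\bL=\mathrm{span}\{e_1,e_2\}$.

We may therefore perform the reduction (\ref{LS}) at $u_*$ with the
pair $(\psi_1,\psi_2)$, which we now denote by $\psi$. For $a=(b,0)$,
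$b\in\R^2$, the multipliers $\mu_3,\dots,\mu_n$ in (\ref{sys}) vanish.
By uniqueness,
\[
u_b=u_{(b,0)},\qquad w(b)=W_0+\varepsilon w_*(b).
\]

Apply Theorem \ref{cm} to the equation for $\phi-u_*$, in the space of
continuous functions on $\overline B$ that vanish on $\partial B$. We
obtain a locally invariant surface
$\mathcal M=\{u_*+e+\Upsilon(e):e\in O\}$, tangent to $K$ at $u_*$. The
map $b=\langle\phi-u_*,\psi\rangle$ is a $C^1$ coordinate on
$\mathcal M$ near $u_*$.

Along a solution on $\mathcal M$ we have
$\partial_t\phi=\dot e+\Upsilon'(e)\dot e$, with $\bL\dot e=0$. Using
(\ref{split}), we compute
\begin{align*}
\frac d{dt}w(b)&=\langle\nabla w(b)\cdot\psi,\ \partial_t\phi\rangle\\
&=-\|\partial_t\phi\|^2-\langle\bL\phi^\perp,\Upsilon'(e)\dot e\rangle
-\langle V\phi^\perp,\partial_t\phi\rangle .
\end{align*}
By (\ref{redest}),
$\|\phi^\perp\|_{\mathrm D(\bT)}+|\nabla w(b)|\le C\|\partial_t\phi\|$.
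Clearly also $|\dot b|+\|\dot e\|\le C\|\partial_t\phi\|$. Since
$\Upsilon'(e)$ and $V$ tend to zero as $b\to0$, there are $r_1,c_1>0$
such that
\[
\frac d{dt}w(b)\le-\tfrac12\|\partial_t\phi\|^2
\le-c_1\big(|\dot b|^2+|\nabla w(b)|^2\big)
\qquad\mbox{while }|b|<r_1 .
\]

Fix $j$ with $2^{1-j}<r_1$. While $1<2^j|b|<\frac54$, the curve
$2^jb(t)$ satisfies (\ref{pseudo}), with a constant $c>0$ independent
of the solution. Take the point $b_0$ of Lemma \ref{spiral} for this
$c$, and let $\phi_0\in\mathcal M$ have the coordinate $2^{-j}b_0$. By
the lemma, $\phi(t)$ stays in a compact part of $\mathcal M$ for all
$t\ge0$, and the limit set of $b(t)$ is the circle $|b|=2^{-j}$. The
points of $\omega(\phi_0)$ are equilibria near $u_*$, so they have the
form $u_b$. Therefore
\[
\omega(\phi_0)=\{u_b:|b|=2^{-j}\},
\]
which is an embedded circle.\epf

\begin{remark}
(The endpoint) Suppose that $\sigma$ is locally Lipschitz outside a
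finite set. By unique continuation, a nontrivial equilibrium is then
nonzero almost everywhere. The strict inequality in Lemma \ref{index}
shows that Theorem \ref{main1}(ii) also holds for $\lambda=\lambda_4$.
\end{remark}

\begin{remark}
(Cases not decided here) Theorem \ref{main1} includes $N=2$, but
Theorem \ref{main2} does not. In a disc the rotations give only a
one-parameter family of equilibria, which leaves no room for a spiral.
Our construction also does not decide whether all solutions converge
when $\sigma$ is exactly constant.
\end{remark}

\end{document}
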